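\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\const}{\mathrm{const}}

\title[Limits of $\alpha$-balanced metrics]{Limits of $\alpha$-balanced metrics without the Bergman kernel expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Fernandez and Ross found the equations satisfied by a limit of $\alpha$-balanced metrics on a polarised manifold with a holomorphic vector bundle. We give a short proof of their theorem which uses neither the asymptotic expansion of the Bergman kernel nor a formula for its second coefficient. Instead we divide one balanced condition by the other and show that the quotient is a Gaussian average. The only analytic input is H\"ormander's estimate. We also correct one constant in the coupled equations.
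\end{abstract}

\maketitle

\section{Introduction}

Balanced metrics are finite dimensional approximations to the canonical metrics of K\"ahler geometry. On a polarised manifold their limits have constant scalar curvature \cite{Do}, and on a vector bundle their limits are Hermitian-Einstein up to a conformal change \cite{WX}. Garcia-Fernandez and Ross \cite{GR} balance the manifold and the bundle together, in a way that depends on a parameter $\alpha$. For most $\alpha$ the limit solves the two classical equations. For the remaining $\alpha$ it solves a system which is quadratic in the curvature of the bundle. The purpose of this paper is to give a simpler proof of their result.

Let $X$ be a compact complex manifold of dimension $n$, let $L$ be an ample line bundle on $X$, and let $E$ be a holomorphic vector bundle of rank $r$. Take a hermitian metric $h$ on $L$ whose curvature is $-i\omega$ with $\omega$ K\"ahler, and a hermitian metric $H$ on $E$ with curvature $F_H$. Given $k$ and $\alpha=(\alpha_0,\dots,\alpha_{n+1})\in\RR^{n+2}$, put $\omega_1=k\omega$, $\omega_2=rk\omega+i\tr F_H$ and
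\[
dV_1=\sum_{p=1}^{n+1}p\,\alpha_p\,\omega_1^{p-1}\wedge\omega_2^{n+1-p},\qquad
dV_2=\sum_{p=0}^{n}(n+1-p)\,\alpha_p\,\omega_1^{p}\wedge\omega_2^{n-p}.
\]
Give $H^0(L^k)$ the $L^2$ product of $h^k$ and $dV_1/\int_XdV_1$, and give $H^0(E\otimes L^k)$ that of $H\otimes h^k$ and $dV_2/\int_XdV_2$. The pair $(h,H)$ is \emph{$\alpha$-balanced with respect to $k$} if, for each of the two spaces, the Bergman function $\sum_j s_js_j^*$ of an orthonormal basis is a constant multiple of the identity \cite[Proposition 2.6]{GR}.

We write $\Lambda$ for contraction with $\omega$ and $\Delta=2i\Lambda\dbar\partial$ for the Laplacian. The Ricci form is $i\tr R_\omega$ and the scalar curvature is $S_\omega=i\Lambda\tr R_\omega$. Let $\hat S$ and $r\lambda$ be the averages of $S_\omega$ and $i\Lambda\tr F_H$, which are topological. For $j=0,1,2$ set
\begin{align*}
\beta_j&=(n-j)!\sum_{p=1}^{n+1}p\binom{n+1-p}{j}\alpha_p\,r^{n+1-p-j},\\
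\gamma_j&=(n-j)!\sum_{p=0}^{n}(n+1-p)\binom{n-p}{j}\alpha_p\,r^{n-p-j},
\end{align*}
with $\beta_2=\gamma_2=0$ if $n=1$. As in \cite{GR} we always assume that $\beta_0$ and $\gamma_0$ are non-zero, so that the $dV_j$ are volume forms for large $k$. Finally, set
\begin{equation}\label{eq:constants}
\lambda'=\frac{\hat S}{2}-r\lambda\frac{\beta_1}{\beta_0},\qquad
\kappa=2r\Big(\frac{\beta_2}{\beta_0}-\frac{\gamma_2}{\gamma_0}\Big).
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1 and 4.3]{GR}}]\label{thm:main}
Let $(h_k,H_k)$ be $\alpha$-balanced with respect to $k$ for all large $k$, and let it converge in $C^\infty$ to a pair $(h,H)$ as above.
\begin{enumerate}
\item If $\beta_1(\beta_0+r\gamma_0)\neq0$, then
\[
i\Lambda F_H=\lambda\Id,\qquad S_\omega=\hat S.
\]
\item If $\beta_1(\beta_0+r\gamma_0)=0$, then for a topological constant $c$,
\begin{gather}
i\Big(\Lambda F_H-\frac1r\Lambda\tr F_H\Id\Big)+\Big(\frac12S_\omega-\frac{\beta_1}{\beta_0}i\Lambda\tr F_H\Big)\Id=\lambda'\Id,\label{eq:coupled1}\\
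(\Delta-4\lambda')\,i\Lambda\tr F_H-\tr\Lambda^2(F_H^2+F_H\wedge\tr R_\omega)-\kappa\Lambda^2(\tr F_H)^2=c.\label{eq:coupled2}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{remark}
The arXiv version of \cite{GR}, to which all our references are made, gives $\kappa$ as $4r(\gamma_2/\gamma_0-\beta_2/\beta_0)$. This is $-2$ times the value in \eqref{eq:constants}. An example on $\PP^2$ in Appendix \ref{app} shows that the correction is necessary. The hypotheses and conclusions are otherwise those of \cite{GR}.
\end{remark}

The proof in \cite{GR} rests on the expansion $k^n\Id+B_1k^{n-1}+B_2k^{n-2}+\cdots$ of the Bergman function of $E\otimes L^k$, and on a long computation of $B_2$ by the recursion of Berman, Berndtsson and Sj\"ostrand \cite{BBS}. There are other ways to obtain the expansion (for instance \cite{HKSX}) and to compute $B_2$ (see \cite{Lu} for the untwisted case, and \cite{WL,MM,Xu1}). But $B_2$ depends on six derivatives of $h$ and contains terms quadratic in $R_\omega$. Neither feature is visible in \eqref{eq:coupled2}, because these contributions cancel between $L^k$ and $E\otimes L^k$.

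Our method is to make this cancellation before computing anything. Each balanced condition says that a certain integral over a small ball is almost independent of the centre of the ball. The quotient of the two integrals is the average of a matrix function $G$ against a probability measure. To the accuracy we need, that measure can be replaced by the standard Gaussian. This gives the following statement, from which Theorem \ref{thm:main} follows by differentiating $G$.

\begin{theorem}\label{thm:gauss}
Let $(h_k,H_k)$ be as in Theorem \ref{thm:main}, and form all curvatures and volume forms from this pair. In the normal coordinates and frames at $x\in X$ given by Lemma \ref{lem:normal}, let $\square=\sum_j\partial^2/\partial z_j\partial\bar z_j$ and let $G$ be the matrix of the metric
\[
\frac{\beta_0\,dV_2}{\gamma_0\,dV_1}\,H_k .
\]
There are real numbers $C_k,C_k'$, independent of $x$, such that uniformly in $x$
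\begin{align}
\Big(\frac12S_{\omega_k}-\frac{\beta_1}{\beta_0}i\Lambda\tr F_{H_k}\Big)(x)&=C_k+o(1),\label{eq:scalar}\\
\Big(G+\frac1k\square G+\frac1{2k^2}\square^2G\Big)(0)&=C_k'\Id+o(k^{-2}).\label{eq:matrix}
\end{align}
\end{theorem}

The individual tools are known. Lemma \ref{lem:local} is a version of the peak section method of Tian \cite{Ti} and Ruan \cite{Ru}. Its error term of order $k^{-3}$ was observed for line bundles by Lu \cite[Theorem 3.1]{Lu}, whose paper is the closest to ours in technique. An elementary derivation of the scalar curvature term is also given by Charles \cite{Ch}. Lemma \ref{lem:average} is a variant of the first terms in the expansion of the Berezin transform, due to Engli\v{s} \cite{En} (see also \cite{Xu2}). We prove both lemmas from scratch. The passage to the limit follows Donaldson \cite{Do} and \cite{GR}. What we add is the use of the quotient, which makes $B_2$ unnecessary. In particular we do not reprove the formula for $B_2$ in \cite[Theorem 1.2]{GR}.

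\medskip
\noindent{\bf Outline:} \S\ref{sec:prelim} restates the balanced condition and sets up coordinates. Theorem \ref{thm:gauss} is proved in \S\ref{sec:gauss} and Theorem \ref{thm:main} in \S\ref{sec:limit}. Appendix \ref{app} checks the value of $\kappa$.

\section{Balanced conditions and normal coordinates}\label{sec:prelim}

\subsection{Preliminaries}

Until we pass to the limit in \S\ref{sec:limit}, we take $k$ large and write $h,H,\omega$ for $h_k,H_k,\omega_k$. Since the sequence converges, these metrics are bounded below and bounded in every $C^m$. All error terms below are uniform in $k$ and in the point $x\in X$. We abbreviate
\[
F=F_H,\quad K=i\Lambda F,\quad \tau=i\tr F,\quad t=\Lambda\tau,\quad \rho=i\tr R_\omega,\quad S=\Lambda\rho,
\]
and
\[
a=\frac{\beta_1}{\beta_0},\qquad b=\frac{\gamma_1}{\gamma_0}-\frac{\beta_1}{\beta_0}.
\]
Comparing the coefficients of each $\alpha_p$ shows that $\gamma_0-r\gamma_1=\beta_1$. Hence
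\begin{equation}\label{eq:cases}
1-rb=\frac{\beta_1(\beta_0+r\gamma_0)}{\beta_0\gamma_0},
\end{equation}
and the two cases of Theorem \ref{thm:main} are $rb\ne1$ and $rb=1$.

The binomial theorem and the identity $\tau^j\wedge\omega^{n-j}=\frac{(n-j)!}{j!}\Lambda^j(\tau^j)\frac{\omega^n}{n!}$ give
\begin{equation}\label{eq:dV}
dV_1=k^n\Big(\beta_0+\frac{\beta_1t}{k}+\frac{\beta_2\Lambda^2\tau^2}{2k^2}+O(k^{-3})\Big)\frac{\omega^n}{n!}
\end{equation}
in every $C^m$. The same formula holds for $dV_2$ with $\gamma_j$ in place of $\beta_j$. Dividing, we obtain in every $C^m$
\begin{equation}\label{eq:w}
w:=\frac{\beta_0\,dV_2}{\gamma_0\,dV_1}=1+\frac{bt}{k}-\frac1{k^2}\Big(ab\,t^2+\frac{\kappa}{4r}\Lambda^2\tau^2\Big)+O(k^{-3}).
\end{equation}

Multiplying a volume form by a constant does not affect the balanced condition. So from now on the norms $\|\cdot\|$ on sections of $L^k$ and of $E\otimes L^k$ are taken with respect to
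\[
\frac{dV_1}{(2\pi)^n\beta_0}\qquad\text{and}\qquad\frac{dV_2}{(2\pi)^n\gamma_0}.
\]
Both forms equal $(k/2\pi)^n(1+O(k^{-1}))\,\omega^n/n!$. If $e_x$ denotes evaluation of holomorphic sections at $x$, then the Bergman function at $x$ is $e_xe_x^*$. When this equals $m^{-1}\Id$, the section of least norm with value $v$ at $x$ is $m\,e_x^*v$, and its squared norm is $m|v|^2$. The balanced condition therefore provides $m_1,m_2>0$, depending on $k$ but not on $x$, such that
\begin{equation}\label{eq:min}
\min\{\|s\|^2: s\text{ holomorphic},\ s(x)=v\}=m_j|v|^2,
\end{equation}
with $j=1$ for $L^k$ and $j=2$ for $E\otimes L^k$. This is the only form in which we use it.

\subsection{Normal coordinates}

In local holomorphic frames we write $h=e^{-\phi}$ and $|v|_H^2=v^*Hv$. Thus $\omega=i\partial\dbar\phi$ and $F=\dbar(H^{-1}\partial H)=\sum F_{j\bar l}\,dz_j\wedge d\bar z_l$. On functions, subscripts denote partial derivatives. The next lemma goes back to Bochner \cite{Bo}.

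\begin{lemma}\label{lem:normal}
At each $x\in X$ there are holomorphic coordinates centred at $x$, and holomorphic frames of $L$ and $E$, in which
\[
\phi=|z|^2+q+O(|z|^5),\qquad H=\Id-\Theta+O(|z|^3).
\]
Here $q$ is a real polynomial of bidegree $(2,2)$ in $(z,\bar z)$, and $\Theta=\sum F_{j\bar l}(0)z_j\bar z_l$. The coordinates cover a ball of fixed radius, on which each derivative of $\phi$ and $H$ is bounded independently of $x$ and $k$.
\end{lemma}

\begin{proof}
Start from a fixed finite atlas. By an affine change of coordinates, arrange that $x=0$ and $\phi_{j\bar l}(0)=\delta_{jl}$. Multiply the frame of $L$ by the exponential of a holomorphic polynomial, so as to remove the purely holomorphic and antiholomorphic terms of $\phi$ up to degree four. Then
\[
\phi=|z|^2+2\operatorname{Re}\sum_j p_j(z)\bar z_j+(\text{bidegree }(2,2))+O(|z|^5),
\]
where the $p_j$ are holomorphic polynomials with terms of degree two and three. In the coordinates $z_j+p_j(z)$ the function $\phi$ has the required form.

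Next make $H(0)=\Id$ by a constant change of frame. Let $p$ be the holomorphic part of the Taylor polynomial of $H-\Id$ of degree two. Changing frame by $(\Id+p)^{-1}$ leaves $H=\Id+\sum H_{j\bar l}(0)z_j\bar z_l+O(|z|^3)$, and then $F_{j\bar l}(0)=-H_{j\bar l}(0)$.

All the polynomials used have uniformly bounded coefficients, and the linear changes and their inverses are uniformly bounded. The last assertion thus follows from the inverse function theorem.
\end{proof}

In these coordinates $\det(\phi_{j\bar l})=1+\square q+O(|z|^3)$. Writing $\rho=i\sum\rho_{j\bar l}\,dz_j\wedge d\bar z_l$, we have at the origin
\begin{equation}\label{eq:origin}
\rho_{j\bar l}=-(\square q)_{j\bar l},\qquad S=-\square^2q,\qquad \square H=-K,\qquad \Delta=-2\square .
\end{equation}

\section{Gaussian asymptotics}\label{sec:gauss}

In this section we prove Theorem \ref{thm:gauss}. Fix $x$ and the coordinates of Lemma \ref{lem:normal}, and let
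\[
U=\{|z|<k^{-1/2}\log k\}.
\]
The symbol $\tO(k^{-d})$ means $O(k^{-d}(\log k)^N)$ for some $N$, so that $|z|=\tO(k^{-1/2})$ on $U$. Let $\nu$ be the Gaussian probability measure
\[
d\nu=(k/2\pi)^ne^{-k|z|^2}\prod_j i\,dz_j\wedge d\bar z_j
\]
on $\CC^n$. For a polynomial $f$ one checks on monomials that
\begin{equation}\label{eq:moments}
\int_{\CC^n}f\,d\nu=\sum_{j\ge0}\frac{\square^jf(0)}{j!\,k^j}.
\end{equation}
The polynomials we meet have bounded degree and coefficients of size $O(k)$. Since $e^{-(\log k)^2/4}=O(k^{-\infty})$, their integrals over the complement of $U$, or of $\frac12U$, are $O(k^{-\infty})$.

On $U$ put $d\mu=e^{-k\phi}\,dV_1/((2\pi)^n\beta_0)$, and recall that $G=wH$. The squared norm over $U$ of a section $s$ is $\int_U|s|^2d\mu$ for $L^k$, and $\int_Us^*Gs\,d\mu$ for $E\otimes L^k$. By \eqref{eq:dV}, \eqref{eq:w} and Lemma \ref{lem:normal}, on $U$ we have
\begin{align}
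d\mu&=\big(1+P+\tO(k^{-3/2})\big)\,d\nu,\qquad P:=\frac{a\,t(x)}{k}-kq+\square q,\label{eq:mu}\\
G&=G(0)-\Theta+\tO(k^{-3/2}).\label{eq:G}
\end{align}
Here $P$, $\Theta$ and $G(0)-\Id$ are $\tO(k^{-1})$ on $U$. Moreover $P$ and $\Theta$ are invariant under the circle action $z\mapsto e^{i\theta}z$.

We need H\"ormander's estimate in the following form, which is \cite[Th\'eor\`eme 4.1]{De} applied to $\mathcal E\otimes K_X^{-1}$.

\begin{quote}
\emph{Let $\mathcal E$ be a hermitian holomorphic vector bundle on a compact K\"ahler manifold $(X,\omega)$ with Ricci form $\rho$. Suppose that $iF_{\mathcal E}+(\rho-\omega)\Id$ is Nakano semipositive. Then every smooth $\dbar$-closed $\mathcal E$-valued $(0,1)$-form $\eta$ equals $\dbar u$ for a smooth section $u$ with $\int_X|u|^2\omega^n\le\int_X|\eta|^2\omega^n$.}
\end{quote}

\noindent It applies to $L^k$ and $E\otimes L^k$ for all large $k$, since in both cases $iF_{\mathcal E}=k\omega\Id+O(1)$ and $\rho=O(1)$.

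\begin{lemma}\label{lem:local}
With $m_1,m_2$ as in \eqref{eq:min},
\[
\mu(U)=m_1+\tO(k^{-3}),\qquad \int_UG\,d\mu=m_2\Id+\tO(k^{-3}).
\]
\end{lemma}

\begin{proof}
We prove the second formula. The first has the same proof with $r=1$, $G=1$ and $\Theta=0$. By \eqref{eq:mu} and \eqref{eq:G},
\[
G\,d\mu=\big(W+\tO(k^{-3/2})\big)\,d\nu,\qquad W=(G(0)-\Theta)(1+P).
\]
The matrix $W$ is circle invariant and tends to $\Id$ uniformly on $U$. In particular the norm $\|\cdot\|_U$ of the product $\langle f,g\rangle_U=\int_Ug^*Gf\,d\mu$ is uniformly equivalent to that of $L^2(U,\nu)$. Regard a unit vector $v\in\CC^r$ as a constant section over $U$. As $\int_UG\,d\mu$ is hermitian, it suffices to show that $m_2=\|v\|_U^2+\tO(k^{-3})$.

For the lower bound, let $s$ attain the minimum in \eqref{eq:min}, and write $s=v+f$ on $U$. Then $f$ is holomorphic with $f(0)=0$, so its mean over every orbit of the circle is zero. Hence $\int_Uv^*Wf\,d\nu=0$. By Cauchy--Schwarz, $|\langle f,v\rangle_U|\le\epsilon\|f\|_U$ with $\epsilon=\tO(k^{-3/2})$. Therefore
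\[
m_2\ge\|v+f\|_U^2\ge\|v\|_U^2-2\epsilon\|f\|_U+\|f\|_U^2\ge\|v\|_U^2-\epsilon^2 .
\]

For the upper bound, take a cut-off function $0\le\chi\le1$ which is supported in $U$, equals $1$ on $\frac12U$, and has $|d\chi|=O(k^{1/2})$. Then $\|\dbar(\chi v)\|=O(k^{-\infty})$. H\"ormander's estimate gives a section $u$ with $\dbar u=\dbar(\chi v)$ and $\|u\|=O(k^{-\infty})$. On $\frac12U$ this section is holomorphic, so
\[
\nu(\tfrac12U)\,u(0)=\int_{\frac12U}u\,d\nu=O(k^{-\infty}).
\]
Thus $s=\chi v-u$ is a global holomorphic section with $|s(x)|=1+O(k^{-\infty})$ and $\|s\|\le\|v\|_U+O(k^{-\infty})$. By \eqref{eq:min} we have $m_2|s(x)|^2\le\|s\|^2$, and so $m_2\le\|v\|_U^2+O(k^{-\infty})$.
\end{proof}

To find either integral in Lemma \ref{lem:local} to order $k^{-2}$ we would have to expand $\mu$ further than \eqref{eq:mu}. For their quotient this is not needed.

\begin{lemma}\label{lem:average}
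We have
\begin{align*}
\mu(U)&=1+\frac1k\Big(at-\frac S2\Big)(x)+\tO(k^{-3/2}),\\
\frac1{\mu(U)}\int_UG\,d\mu&=\Big(G+\frac1k\square G+\frac1{2k^2}\square^2G\Big)(0)+\tO(k^{-5/2}).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:moments} and \eqref{eq:origin}, the mean of $P$ is
\[
P_0:=\int_{\CC^n}P\,d\nu=\frac{a\,t(x)}k-\frac{\square^2q}{2k}+\frac{\square^2q}{k}=\frac1k\Big(at-\frac S2\Big)(x).
\]
With \eqref{eq:mu} this gives the first formula. It also gives
\[
\frac{d\mu}{\mu(U)}=\big(1+P-P_0+\tO(k^{-3/2})\big)\,d\nu .
\]
Multiply this by $G-G(0)$, which is $\tO(k^{-1})$, and use \eqref{eq:G}. The result is
\[
\frac1{\mu(U)}\int_UG\,d\mu=\int_UG\,d\nu-\int_{\CC^n}\Theta\,(P-P_0)\,d\nu+\tO(k^{-5/2}).
\]
In the first integral on the right, replace $G$ by its Taylor polynomial of degree four. The error is $\tO(k^{-5/2})$, and \eqref{eq:moments} gives the three terms in the statement.

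It remains to see that the second integral vanishes. Integrating by parts twice, and using that $P-P_0$ has mean zero, we get
\[
k^2\int_{\CC^n}z_j\bar z_l\,(P-P_0)\,d\nu=\int_{\CC^n}P_{l\bar j}\,d\nu=-k\int_{\CC^n}q_{l\bar j}\,d\nu+(\square q)_{l\bar j}.
\]
This is zero by \eqref{eq:moments}, because $q_{l\bar j}$ has bidegree $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Comparing the two formulae for $\mu(U)$ gives \eqref{eq:scalar} with $C_k=k(1-m_1)$. Both $m_1$ and $m_2$ tend to $1$, so Lemma \ref{lem:local} shows that
\[
\frac1{\mu(U)}\int_UG\,d\mu=\frac{m_2}{m_1}\Id+\tO(k^{-3}).
\]
By Lemma \ref{lem:average} this is \eqref{eq:matrix} with $C_k'=m_2/m_1$.
\end{proof}

\section{The limit equations}\label{sec:limit}

We now rewrite \eqref{eq:matrix} in terms of curvature and let $k$ tend to infinity. Only one fourth derivative has to be computed.

\begin{lemma}\label{lem:bilaplacian}
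At the origin of the normal coordinates,
\[
\square^2\tr H=\frac12\Delta t+St+2\tr K^2-\frac12\Lambda^2\big(\tr(iF)^2+\tau\wedge\rho\big).
\]
\end{lemma}

\begin{proof}
Let $\psi=-\log\det H$, so that $\tau=i\partial\dbar\psi$. Expanding $\log\det H=\tr\log H$ gives
\[
\tr H=r-\psi+\tfrac12\tr\Theta^2+O(|z|^5).
\]
Hence at the origin
\[
\square^2\tr H=-\square^2\psi+\tr K^2+\sum\tr F_{j\bar l}F_{l\bar j}.
\]
Inverting the matrix $(\phi_{j\bar l})$ gives $t=\square\psi-\sum q_{l\bar j}\psi_{j\bar l}+O(|z|^3)$. Applying $\square$ and using \eqref{eq:origin}, we find at the origin
\[
-\square^2\psi=\tfrac12\Delta t+\sum\psi_{j\bar l}\,\rho_{l\bar j}.
\]
For forms $\xi=i\sum\xi_{j\bar l}\,dz_j\wedge d\bar z_l$ and $\eta=i\sum\eta_{j\bar l}\,dz_j\wedge d\bar z_l$, possibly matrix valued, we have at the origin
\[
\sum\xi_{j\bar l}\eta_{l\bar j}=\Lambda\xi\,\Lambda\eta-\tfrac12\Lambda^2(\xi\wedge\eta).
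\]
Applying this to $(iF,iF)$ and to $(\tau,\rho)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $H(0)=\Id$ and $dH(0)=0$, equations \eqref{eq:w} and \eqref{eq:origin} give at the origin
\[
\square G=-K-\frac bk\Big(\frac12\Delta t\,\Id+tK\Big)+O(k^{-2}),\qquad \square^2G=\square^2H+O(k^{-1}).
\]
As $G(0)=w(x)\Id$, equation \eqref{eq:matrix} becomes
\begin{equation}\label{eq:expanded}
\Id+\frac1k(bt\Id-K)+\frac1{k^2}T=C_k'\Id+o(k^{-2}),
\end{equation}
where
\[
T=-\Big(ab\,t^2+\frac\kappa{4r}\Lambda^2\tau^2+\frac b2\Delta t\Big)\Id-btK+\frac12\square^2H(0)
\]
is uniformly bounded.

Suppose that a sequence of functions on $X$ converges uniformly, and that its $k$-th term is within $o(1)$ of a constant. Then the limit is constant. The same holds for endomorphisms and constant multiples of $\Id$. Applying this to \eqref{eq:scalar}, and to $k$ times \eqref{eq:expanded}, we see that the limit metrics satisfy
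\begin{equation}\label{eq:first}
\frac S2-at=\lambda',\qquad K-bt\Id=\const\cdot\Id .
\end{equation}
The first constant is identified by averaging over $X$. By \eqref{eq:cases} there are two cases.

\medskip
{\bf Case 1:} $rb\ne1$. The trace of the second equation in \eqref{eq:first} says that $(1-rb)t$ is constant. So $t$ is constant, and \eqref{eq:first} gives $K=\lambda\Id$ and $S=\hat S$.

\medskip
{\bf Case 2:} $rb=1$. Now $K-bt\Id$ is trace free, so in the limit $K=(t/r)\Id$. Together with the first equation in \eqref{eq:first}, this gives \eqref{eq:coupled1}.

Moreover, the term of order $k^{-1}$ in \eqref{eq:expanded} is trace free for every $k$. Taking the trace and multiplying by $k^2$, we see that $\tr T$ is within $o(1)$ of a constant. By Lemma \ref{lem:bilaplacian} and $rb=1$,
\begin{multline*}
-4\tr T=\Delta t-4\Big(\frac S2-at\Big)t+4\Big(\frac{t^2}r-\tr K^2\Big)\\
+\Lambda^2\big(\tr(iF)^2+\tau\wedge\rho+\kappa\,\tau^2\big).
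\end{multline*}
The right-hand side converges uniformly on $X$, so its limit is a constant $c$. In the limit $S/2-at=\lambda'$ and $\tr K^2=t^2/r$. Therefore
\begin{equation}\label{eq:final}
(\Delta-4\lambda')t+\Lambda^2\big(\tr(iF)^2+\tau\wedge\rho+\kappa\,\tau^2\big)=c.
\end{equation}
Since $\tau=i\tr F$ and $\rho=i\tr R_\omega$, this is \eqref{eq:coupled2}. Integrating \eqref{eq:final} against $\omega^n$ expresses $c$ in terms of $\alpha$ and Chern numbers.
\end{proof}

\appendix

\section{The value of $\kappa$}\label{app}

The following example checks \eqref{eq:constants} independently of the proof above. Take $X=\PP^2$, $L=\mathcal O(1)$, $E=\mathcal O$ and $\alpha=(1,0,0,1)$. Then $dV_1=3\omega_1^2$ and $dV_2=3\omega_2^2$, and
\[
\beta_0=\gamma_0=6,\qquad \beta_1=\beta_2=0,\qquad \gamma_2=3 .
\]
We are in case (2) of Theorem \ref{thm:main}. Formula \eqref{eq:constants} gives $\kappa=-1$, whereas the formula in \cite{GR} gives $\kappa=2$.

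Let $h_k=h=|Z|^{-2}$ be the Fubini-Study metric, and put
\[
u=\frac{|Z_0|^2}{|Z|^2},\qquad H_k=\Big(1+\frac uk\Big)^{-k}.
\]
Then $H_kh^k=(|Z|^2+|Z_0|^2/k)^{-k}$ is the $k$-th power of the Fubini-Study metric of another hermitian form on $\CC^3$. Each of the two Bergman functions is invariant under a unitary group acting transitively on $\PP^2$. So $(h_k,H_k)$ is $\alpha$-balanced for every $k$, and it converges in $C^\infty$ to $(h,e^{-u})$.

For the limit we have $\tau=i\partial\dbar u$, $\rho=3\omega$, $\lambda'=3$ and $t=1-3u$. It follows that $\Delta t=6t$ and $\Lambda^2(\tau\wedge\rho)=6t$. The left-hand side of \eqref{eq:final} is therefore
\[
6t-12t+6t+(1+\kappa)\Lambda^2\tau^2=(1+\kappa)\Lambda^2\tau^2 .
\]
The function $\Lambda^2\tau^2$ is not constant, since $\int_X\tau^2=0$ while $\tau=-\omega$ at $[1:0:0]$. Thus \eqref{eq:coupled2} holds if and only if $\kappa=-1$.

\end{document}
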